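# Distribution-Free Efficient Estimation of Linear Functionals of Principal Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be i.i.d. in a separable Hilbert space, and let $\theta$ be an eigenvector of $\Sigma=\mathbb E(X\otimes X)$. Koltchinskii, Löffler and Nickl constructed an efficient estimator of $\langle\theta,u\rangle$ for Gaussian data whose effective rank $\mathbf r(\Sigma)=\operatorname{tr}\Sigma/\|\Sigma\|$ is $o(n)$. We replace Gaussianity by a moment condition of any order $q>4$. We replace the rank condition by the requirement that an explicit integral operator have norm bounded away from $1$ from below. Our estimator is asymptotically normal, with a variance given by the resolvent of this operator. This variance reduces to the classical efficiency bound when $\mathbf r(\Sigma^2)=o(n)$, however large $\mathbf r(\Sigma)$ is. When $\mathbf r(\Sigma)=O(n)$, it is the exact local minimax variance in the nonparametric model. The threshold $1$ is sharp.

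## 1. Introduction

Principal component analysis summarizes a distribution by the leading eigenvectors of its covariance operator $\Sigma$. Inference about an eigenvector $\theta$ usually concerns linear functionals $\langle\theta,u\rangle$, such as individual loadings. In fixed dimension the plug-in estimator is asymptotically normal [2]. When the dimension is comparable to the sample size $n$, sample eigenvectors are inconsistent and undergo a phase transition [3, 19]. Their fluctuations are known in models built from independent coordinates [5, 24]. For Gaussian spiked covariances, the debiased estimators of [18, 1] tolerate small spectral gaps and are optimal up to constant or logarithmic factors.

A dimension-free theory, based on the effective rank $\mathbf r(\Sigma)$, was developed by Koltchinskii and Lounici [16]. Building on it, Koltchinskii, Löffler and Nickl [15, Theorem 3.3] gave an asymptotically normal estimator of $\langle\theta,u\rangle$ with optimal variance for Gaussian data with $\mathbf r(\Sigma)=o(n)$. Their Remark 3.1 asks what happens when this rank condition fails.

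This paper removes both restrictions. We assume that the $L^q$ and $L^2$ norms of linear forms are equivalent for some $q>4$. Coordinates need not be independent. Let $\mu$ be the eigenvalue of $\theta$, let $C_r$ be the inverse of $\mu-\Sigma$ on $\theta^\perp$, and let $P$ be the law of $X$. The problem is governed by the norm $\kappa$ of the integral operator on $L^2(P)$ with kernel $n^{-1}\langle x,C_ry\rangle^2$. Under the gap condition of [15], and with $o(n)$ eigenvalues above $\mu$, we prove the following.

- If $\kappa\le1-\delta$, a data-driven estimator is asymptotically normal at rate $\sqrt n$, with an explicit variance $V$. There is no condition on $\mathbf r(\Sigma)$.
- If $\mathbf r(\Sigma^2)=o(n)$, then $V$ is asymptotically the classical bound. Since $\mathbf r(\Sigma^2)\le\mathbf r(\Sigma)$, this extends the normal approximation of [15] even for Gaussian data.
- If $\mathbf r(\Sigma)=O(n)$, then $V$ is the exact local minimax variance at every such $P$. At Gaussian laws with $\kappa\ge1$, no estimator is $\sqrt n$-consistent over nonparametric neighbourhoods.

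General methods for smooth functionals of covariances give efficiency for Gaussian or sub-Gaussian data of complexity at most $n^\alpha$, $\alpha<1$ [12, 13, 14]. The closest result under weak moments is that of Chang and Kuchibhotla [6]. They treat precision matrices and regression coefficients in dimension $o(n/\log^2n)$ under four moments. Like [6, 22, 25], we use high-order $U$-statistics. Our main tool is a bound on their variance with the exact exponential rate in the order. It removes the logarithmic losses and identifies the threshold.

Several ingredients have earlier sources. Sums over distinct indices were used to estimate $\operatorname{tr}\Sigma^k$ by Kong and Valiant [17]. Ding, Hopkins and Steurer [7] used self-avoiding walks to reach the recovery threshold under independent heavy-tailed noise. The comparison of $U$-statistics with Wiener integrals goes back to [8]. Our lower bound expands a mixture likelihood ratio in paths and cycles, in the spirit of small subgraph conditioning [10, 4].

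## 2. Preliminaries

### 2.1. Notation and standing assumptions

Let $X,X',X_1,\dots,X_n$ be i.i.d. with law $P$ on a separable Hilbert space $\mathbb H$. Put $\Sigma=\mathbb E(X\otimes X)$, assumed to have finite trace. This is the covariance when $X$ is centred, but centring is not needed. The law $P$ and all vectors may depend on $n$, so the results are uniform over the classes defined by our assumptions.

Let $\mu_1>\mu_2>\cdots$ be the distinct nonzero eigenvalues of $\Sigma$. Let $g_s$ be the distance from $\mu_s$ to the other eigenvalues and to $0$, and put $\bar g_r=\min_{s\le r}g_s$. The target eigenvalue is $\mu=\mu_r$, with unit eigenvector $\theta$, and we set $C_r\theta=0$. Write $v_\theta=\langle\theta,v\rangle$ and $|v|_\Sigma=\|\Sigma^{1/2}v\|$. The inner product is extended bilinearly to complex vectors. The norm of $L^p(P^k)$ is $\|\cdot\|_p$, and $d=\lceil\log^2n\rceil$.

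**Assumption 2.1.** For some constants $q>4$, $L$ and $a$:

1. $\|\langle X,v\rangle\|_q\le L|v|_\Sigma$ for all $v\in\mathbb H$;
2. $\mu$ is simple and $\|\Sigma\|\le ag_r$;
3. $\mathbf r(\Sigma^2)=O(n)$.

This is assumed throughout. The letters $c,C$ denote positive constants independent of $n$. In all lemmas and proofs we rescale so that $\mu=1$.

For a bounded complex function $A$ of $\Sigma$, put $h_A(x,y)=n^{-1/2}\langle x,Ay\rangle$. The moment condition, applied in each variable, and Minkowski's inequality give
$$\|h_A\|_q\le L^2\|h_A\|_2=L^2n^{-1/2}\|\Sigma A\|_{HS}\le C\|A\|.\tag{2.1}$$
The first inequality holds for every bilinear form.

Let $\kappa(A)$ be the norm of the operator on $L^2(P)$ with the symmetric nonnegative kernel $|h_A|^2$. If $A$ has eigenvalues $a_i$ in an eigenbasis $(e_i)$ of $\Sigma$, then
$$\kappa(A)=\sup_\varphi\mathbb E\,\varphi(X)\varphi(X')|h_A(X,X')|^2=\sup_\varphi\frac1n\sum_{i,j}a_i\bar a_j\big(\mathbb E\,\varphi(X)\langle X,e_i\rangle\langle X,e_j\rangle\big)^2,$$
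where $\varphi\ge0$ and $\|\varphi\|_2=1$. Hence $\kappa(\cdot)^{1/2}$ is a seminorm, and
$$\|h_A\|_2^2\le\kappa(A)\le\|h_A\|_4^2,\qquad \kappa(A)\le\kappa(A')\ \text{ if }|A|\le A'.\tag{2.2}$$
In particular, $\kappa:=\kappa(C_r)$ satisfies
$$\frac{\mathbf r(\Sigma^2)-1}{n}\le\kappa\le L^4a^2\,\frac{\mathbf r(\Sigma^2)}n.\tag{2.3}$$
Thus part 3 of Assumption 2.1 is automatic when $\kappa\le1$.

### 2.2. Bounds on path statistics

For $F\in L^2(P^k)$, let $\Pi F$ be $F$ centred in each variable, and define
$$U(F)=n^{-k/2}\sum_{i_1,\dots,i_k\text{ distinct}}\Pi F(X_{i_1},\dots,X_{i_k}),\qquad N(F)=k!\,\|F^{\rm sym}\|_2^2=\sum_{\pi\in S_k}\int F\;\overline{F\circ\pi}\,dP^k.$$
Then $\mathbb E|U(F)|^2\le N(F)$. A *path* of order $k\ge1$ is a kernel
$$[v;A_1,\dots,A_{k-1};v'](x_1,\dots,x_k)=\langle v,x_1\rangle\prod_{i<k}h_{A_i}(x_i,x_{i+1})\,\langle x_k,v'\rangle.$$
A *cycle* of order $k\ge2$ is a kernel $\prod_{i\le k}h_{A_i}(x_i,x_{i+1})$ with $x_{k+1}=x_1$. We always require $|v|_\Sigma$, $|v'|_\Sigma$ and $\|A_i\|$ to be bounded by a constant. We view variables as vertices and the factors $h_A$ as edges. A *weight* is a bounded function of one variable.

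We use Finner's inequality [9]: on a product probability space, $\int\prod_j|f_j|\le\prod_j\|f_j\|_{p_j}$, provided that for each variable the numbers $1/p_j$ of the factors involving it sum to at most $1$. It shows that a path or cycle of order $k$ has $L^{q/2}$ norm at most $C^k$.

**Lemma 2.1.** Consider a product of a fixed number of weights, edges and linear forms of bounded $L^2$ norm. Suppose that each variable occurs in at most four edges or linear forms. If two variables are joined by exactly one edge, the integral of the product is $O(n^{-1/2})$.

*Proof.* Let $e$ be a weight and $l_1,l_2,l_3$ linear forms. By Hölder's inequality, the vector $\mathbb E[(e\,l_1l_2l_3)(X)\,X]$ has norm at most $C\prod\|l_i\|_2$. Therefore
$$\big|\mathbb E\,(e\,l_1l_2l_3)(X)\,h_A(X,X')\,(e'l_4l_5l_6)(X')\big|\le Cn^{-1/2}\prod_i\|l_i\|_2,\tag{2.4}$$
and the same holds with fewer forms. Apply this to the single edge, with the other variables fixed. Each edge from one of its endpoints to another vertex $y$ is replaced by $\|h_A(\cdot,y)\|_2$, which is bounded in $L^4$. Finner's inequality with exponents $4$ bounds what remains. ∎

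**Lemma 2.2.** Let $F$ be a tensor product of $p$ paths of total order $k\le d$. Suppose that $\kappa(A)\le\bar\kappa$ for all its edges, where $\bar\kappa\ge1/2$ is a constant. Then, for large $n$,
$$N(F)\le(Ck^2)^p\,\bar\kappa^{\,k}.$$

*Proof.* Consider a permutation $\pi$ under which exactly $j$ edges of $F$ are not mapped to edges. Deleting them leaves $j+p$ subpaths. On each subpath, $\pi$ is determined by the image of one endpoint and a direction. So there are at most $(2k^2)^{j+p}$ such permutations.

The multigraph of $F\,\overline{F\circ\pi}$ has $2j$ single edges and $k-p-j$ double edges, and each vertex carries four factors. A greedy choice gives at least $j/16$ single edges, no two of which share a vertex or are joined by an edge. Integrate out their endpoints by (2.4). This gains a factor $n^{-j/32}$ at a cost $C^j$.

Take absolute values in the remaining integral. Call a vertex regular if its four factors form two double edges. At most $C(j+p)$ vertices are not regular. They split the remaining double edges into at most $C(j+p)$ strings, of total length at least $k-C(j+p)$.

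A double edge $|h_Ah_{A'}|\le(|h_A|^2+|h_{A'}|^2)/2$ has operator norm at most $\bar\kappa$ and bounded Hilbert–Schmidt norm. Integrating out the regular vertices of a string of length $m$ therefore gives a kernel of $L^2$ norm at most $C\bar\kappa^{\,m-1}$. Apply Finner's inequality with exponent $2$ for the strings and $4$ for the other factors. This gives
$$\Big|\int F\,\overline{F\circ\pi}\Big|\le C^{j+p}\,\bar\kappa^{\,k}\,n^{-j/32}.$$
Sum over $j$, using $d^2n^{-1/32}\to0$. ∎

### 2.3. Gaussian approximation

In this subsection kernels are real and have fixed orders. Let $I(F)$ be the multiple Wiener–Itô integral of $\Pi F$ with respect to an isonormal process on $L^2(P)$, so that $\mathbb EI(F)^2=N(\Pi F)$. We use three standard facts [11].

- Joint moments are sums over the pairings of variables that belong to different kernels.
- The product $I(F)I(G)$ is the sum of the integrals of the contractions of $\Pi F$ and $\Pi G$ over all partial matchings of their variables.
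- All $L^p$ norms are equivalent on chaoses of bounded order.

**Lemma 2.3.** Let $F_1,\dots,F_m$ be bounded in $L^{q/2}$, and let $\Phi$ be a polynomial of fixed degree with bounded coefficients. If $\Phi(I(F_1),\dots,I(F_m))$ converges in law to $N(0,s^2)$, with $s\ge0$, then so does $\Phi(U(F_1),\dots,U(F_m))$.

*Proof.* First let the kernels be uniformly bounded, and expand a joint moment of the $U(F_i)$. Terms in which an index occurs once vanish. Among the rest, those in which an index occurs at least three times contribute $O(n^{-1/2})$. The remaining terms give the corresponding moment of the $I(F_i)$, up to $o(1)$.

In general, truncate the kernels at a level tending to infinity so slowly that all moment differences still tend to zero. This changes $U(F_i)$ by $o(1)$ in $L^2$, and $I(F_i)$ by $o(1)$ in every $L^p$. The method of moments completes the proof. ∎

**Lemma 2.4.** Let $F$ be a path and let $H_1,\dots,H_p$ be paths or cycles, all possibly weighted. If $F$ has order one, suppose that it is centred and that no $H_i$ is a cycle of order two. Then, with $H=\bigotimes_iH_i$,
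$$I(F)I(H)=I(F\otimes H)+\sum_i\mathbb E[I(F)I(H_i)]\;I\Big(\bigotimes_{j\ne i}H_j\Big)+o(1)\quad\text{in }L^2.\tag{2.5}$$
Any fixed number of such variables $I(F)$ are jointly asymptotically normal. If $G$ is a sum of paths of order $k\ge2$, and $\check G$ is $G$ with its variables reversed, then $\mathbb EI(G)^2=\frac12\|G+\check G\|_2^2+o(1)$.

*Proof.* Let $F$ have order at least two. Integrating it in one variable against a weight gives a kernel whose squared norm is $O(n^{-1/2})$, by Lemma 2.1. Hence $\Pi F=F+o(1)$ in $L^2$, and this also holds in order one. In a contraction, the projections on the matched variables of $H$ can be moved onto $F$, and those on unmatched variables do not increase the norm. So it suffices to bound contractions of $F$ with $H$.

The squared norm of such a contraction is an integral with at most four factors at each vertex. It has a single edge, and so tends to zero, in each of these cases:

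- $F$ has both matched and unmatched vertices;
- two adjacent vertices of $F$ are matched to different $H_i$;
- some $H_i$, other than a cycle of order two, has both matched and unmatched vertices.

Only the empty matching and the complete matchings of $F$ with one $H_i$ remain. This proves (2.5).

For a finite sum $F$ of such paths, (2.5) gives
$$I(F)I(F^{\otimes j})=I(F^{\otimes(j+1)})+j\,\mathbb E[I(F)^2]\,I(F^{\otimes(j-1)})+o(1).$$
This is the Hermite recursion. Since $\mathbb EI(F^{\otimes j})=0$ for $j\ge1$, the moments of $I(F)$ are asymptotically Gaussian. Finally, by Lemma 2.1, only the identity and the reversal contribute to $N(G)$ in the limit. ∎

### 2.4. The perturbation series

Define the following kernels of order $k$, where $C_r^2$ occupies the $i$-th edge:
$$F_k^u=[\theta;C_r,\dots,C_r;C_ru],\qquad \Omega_k=\sum_{i=1}^{k-1}[\theta;C_r,\dots,C_r^2,\dots,C_r;\theta],\qquad G_k=F_k^u-\tfrac12u_\theta\Omega_k.$$
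Write $R=(z-\Sigma)^{-1}=(z-1)^{-1}\theta\otimes\theta+R^\perp$. Let $W_k(z)$ be the path $[Ru;R,\dots,R;Rv]$ of order $k$.

**Lemma 2.5.** Let $\Gamma$ be a contour of bounded length that encloses only the eigenvalue $1$ and stays at distance at least $c$ from the spectrum. Suppose that $\kappa(R^\perp)\le\bar\kappa$ on $\Gamma$. Let $T$ be a random linear functional with $\mathbb E|T(F)|^2\le C\rho^kN(F)$ for kernels of order $k\le d$. Here $\bar\kappa\ge1/2$ and $\rho<1/\bar\kappa$ are constants. If $|u|_\Sigma,|v|_\Sigma=O(1)$, then
$$\begin{aligned}\sum_{k\le d}\frac1{2\pi i}\oint_\Gamma T(W_k(z))\,dz={}&\sum_{k\le d}T(v_\theta F_k^u+u_\theta F_k^v-u_\theta v_\theta\Omega_k)+\frac1{\sqrt n}\sum_{i+j\le d}T(F_i^u\otimes F_j^v)\\&+O_{\mathbb P}\Big(\frac{|u_\theta|+|v_\theta|}{\sqrt n}+\frac1n\Big).\end{aligned}$$

*Proof.* Decompose each of the $k+1$ copies of $R$. Choosing $\theta\otimes\theta$ on an edge cuts the path in two and gives a factor $n^{-1/2}$. Choosing it at an end gives a factor $u_\theta$ or $v_\theta$. By Lemma 2.2, the terms with $p-1$ cuts have total $L^2$ norm at most $(Ck^2)^pn^{-(p-1)/2}(\rho\bar\kappa)^{k/2}$. So the terms with at least two cuts, or with one cut and an end factor, belong to the remainder.

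Evaluate the other terms by residues. The function $R^\perp$ is analytic inside $\Gamma$, with value $C_r$ and derivative $-C_r^2$ at $z=1$. Since $T(F)$ depends only on $F^{\rm sym}$, the stated terms result. ∎

## 3. Main Results

Let $u$ be a unit vector, and put $f=\langle\cdot,\theta\rangle$ and $f_u=\langle\cdot,C_ru\rangle$. The classical influence function is $G_1=ff_u$, and its variance is
$$\sigma^2=\mathbb E\langle X,\theta\rangle^2\langle X,C_ru\rangle^2.$$
For centred Gaussian $X$, this is the variance $\sigma_r^2(\Sigma;u)$ of [15]. Define
$$V_K=\sigma^2+\frac12\sum_{k=2}^K\|G_k+\check G_k\|_2^2,\qquad V=\lim_{K\to\infty}V_K.$$

Let $\mathsf K,\mathsf K_1,\mathsf K_2$ be the operators on $L^2(P)$ with kernels $h_{C_r}^2$, $h_{C_r}h_{C_r^2}$ and $h_{C_r^2}^2$. If $\kappa=\|\mathsf K\|<1$, put $\mathsf R=(\mathrm{Id}-\mathsf K)^{-1}$. Summing the geometric series gives, with inner products in $L^2(P)$,
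$$\begin{aligned}V={}&\langle f^2,\mathsf Rf_u^2\rangle+\langle ff_u,\mathsf{KR}(ff_u)\rangle-2u_\theta\langle f^2,\mathsf{RK}_1\mathsf R(ff_u)\rangle\\&+\tfrac12u_\theta^2\big\langle f^2,(\mathsf{RK}_2\mathsf R+2\mathsf{RK}_1\mathsf{RK}_1\mathsf R)f^2\big\rangle.\end{aligned}\tag{3.1}$$

**Assumption 3.1.** We have $\kappa\le1-\delta$ for a constant $\delta\in(0,1)$. The number of eigenvalues above $\mu$, counted with multiplicity, is $o(n)$.

The second condition is void for the first principal component.

Our estimators are built from polynomial filters. For small fixed $\eta>0$, let
$$D_1=\{|z-1|\le2\eta\},\qquad D_0=\{|z|\le1-3\eta\}\cup\{|z|\le4a,\ \operatorname{Re}z\ge1+3\eta\}.$$
By the Bernstein–Walsh theorem [21, §6.3], a function holomorphic near a compact set with connected complement is approximated there by polynomials at a geometric rate. Symmetrize the approximant of $1_{D_1}$, subtract its value at $0$, and apply the Schwarz lemma. This gives a real polynomial $Q_\eta(z)=\sum_{j=1}^dq_jz^j$ with
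$$|Q_\eta(z)-1_{D_1}(z)|\le Ce^{-cd}|z|\quad\text{on }D_0\cup D_1.\tag{3.2}$$
For $w>0$, an unbiased estimator of $\langle Q_\eta(\Sigma/w)u,v\rangle$ is
$$B_{w,\eta}(u,v)=\sum_{j=1}^d\frac{q_j}{w^j(n)_j}\sum_{i_1,\dots,i_j\text{ distinct}}\langle u,X_{i_1}\rangle\langle X_{i_1},X_{i_2}\rangle\cdots\langle X_{i_j},v\rangle,$$
where $(n)_j=n!/(n-j)!$.

We first suppose that a rough location of $\mu$ is known, together with a vector that fixes the sign of $\theta$. Below, $\sigma_0>0$ is a constant and $Z$ is standard normal.

**Theorem 3.1.** Suppose that Assumption 3.1 holds and $V\ge\sigma_0^2$. Fix $\eta\le\delta/(48a)$. Let $|\mu/w-1|\le\eta$, and let $v$ be a unit vector with $v_\theta\ge c$. Then
$$\sqrt{\frac nV}\left(\frac{B_{w,\eta}(u,v)}{|B_{w,\eta}(v,v)|^{1/2}}-\langle\theta,u\rangle\right)\xrightarrow{d}Z.$$

For the lower bound, let $\mathcal N_\varepsilon$ be the set of laws $P'$ with $|dP'/dP-1|\le\varepsilon$. For small $\varepsilon$, the second moment operator of $P'$ has exactly one eigenvalue within $g_r/2$ of $\mu$. Let $\theta(P')$ be its unit eigenvector with $\langle\theta(P'),\theta\rangle>0$. Let the loss $\ell\ge0$ be continuous, even and nondecreasing on $\mathbb R_+$. With the infimum taken over all estimators, put
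$$\mathcal R_n(\varepsilon,s)=\inf_{T_n}\sup_{P'\in\mathcal N_\varepsilon}\mathbb E_{P'}\,\ell\Big(\sqrt{n/s}\,\big(T_n-\langle\theta(P'),u\rangle\big)\Big).$$

**Theorem 3.2.** Suppose that $\sigma\ge\sigma_0$.

(i) Fix $K\ge1$, and if $K\ge2$ assume $\mathbf r(\Sigma)=O(n)$. Then, for every small $\varepsilon>0$,
$$\liminf_n\mathcal R_n(\varepsilon,V_K)\ge\mathbb E\ell(Z).$$

(ii) Suppose that Assumption 3.1 holds, and that $\mathbf r(\Sigma)=O(n)$ or $\mathbf r(\Sigma^2)=o(n)$. Then, for bounded $\ell$,
$$\lim_{\varepsilon\to0}\limsup_n\big|\mathcal R_n(\varepsilon,V)-\mathbb E\ell(Z)\big|=0.$$

We now dispense with $w$ and $v$. Reserve $m=\lfloor\sqrt n\rfloor$ pairs of observations $(X_i',X_i'')$, and let $n$ denote the size of the remaining sample. This changes $\kappa$ and $V$ by $o(1)$. Put $\eta=\delta/(200a)$ and proceed as follows.

1. Flag $w\in(1+\eta)^{\mathbb Z}$ if $m^{-1}\sum_i|B_{w,\eta}(X_i',X_i'')|\ge w/n$.
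2. Let $\hat w_1$ be the largest flagged point, and let $\hat w_{s+1}$ be the largest flagged point below $(1-10\eta)\hat w_s$. Put $B=B_{\hat w_r,4\eta}$.
3. Compute
$$\hat S=\frac{\sum_i|B(u,X_i')B(u,X_i'')|}{\sum_i|B(X_i',X_i'')|}.$$
4. Project $\hat S$ onto the interval $[B(u,u),\,B(u,u)+3L^4a^2/(\delta n)]$. Let $\hat T$ be the square root of the positive part of the result.

Set $\hat T=0$ if any step is undefined. As in [15], the target is now identifiable only up to sign.

**Theorem 3.3.** Suppose that Assumption 3.1 holds and $\|\Sigma\|\le a\bar g_r$. Then
$$\hat T=\big|\langle\theta,u\rangle+n^{-1/2}\zeta_n\big|+o_{\mathbb P}(n^{-1/2}),\qquad \zeta_n=\sum_{k\le d}U(G_k).$$
If $V\ge\sigma_0^2$, then $\zeta_n/\sqrt V\xrightarrow{d}Z$. Thus, with $\varsigma$ the sign of the expression inside the absolute value,
$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big\{\sqrt{n/V}\,\big(\varsigma\hat T-\langle\theta,u\rangle\big)\le x\Big\}-\mathbb P\{Z\le x\}\Big|\to0.$$

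**Corollary 3.1.** Suppose that $\|\Sigma\|\le a\bar g_r$, $\sigma\ge\sigma_0$ and $\mathbf r(\Sigma^2)=o(n)$. Then Theorem 3.3 holds with $\delta=1/2$, with $\zeta_n$ replaced by $n^{-1/2}\sum_i\langle X_i,\theta\rangle\langle X_i,C_ru\rangle$, and with $V$ replaced by $\sigma^2$.

Indeed, $\kappa\to0$ by (2.3), and at most $a^2\mathbf r(\Sigma^2)$ eigenvalues exceed $\mu$. By (2.1), $\|G_k\|_2\to0$ for each $k\ge2$, and the tails of both series are uniformly small (see Section 4).

**Remark 3.1 (Gaussian laws and sharpness).** Let $P$ be centred Gaussian. Then $\|\mathbb E\varphi(X)(X\otimes X-\Sigma)\|_{HS}\le\sqrt2\|\Sigma\|\|\varphi\|_2$. So, up to $o(1)$ in operator norm, the kernels of $\mathsf K,\mathsf K_1,\mathsf K_2$ may be replaced by their means. Let $\lambda_j$ run over the eigenvalues other than $\mu$, and put $t_j=\lambda_j/(\mu-\lambda_j)$ and $s_j=t_j(1+t_j)$. Then $\kappa=n^{-1}\sum t_j^2+o(1)$, so $\kappa=1$ is the transition of [3]. For $\kappa\le1-\delta$,
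$$V=\frac{\sigma^2}{1-\kappa}+u_\theta^2\left[\frac{n^{-1}\sum s_j^2}{2(1-\kappa)^2}+\frac{(n^{-1}\sum s_jt_j)^2}{(1-\kappa)^3}\right]+o(1).$$
For any bounded $\kappa$, the same computation gives $V_K\ge\sigma^2\sum_{k<K}\kappa^k-o(1)$. If $\mathbf r(\Sigma)=O(n)$ and $\sigma\ge\sigma_0$, Theorem 3.2 therefore has two consequences at such laws. The classical variance is locally attainable if and only if $\mathbf r(\Sigma^2)=o(n)$. If $\liminf\kappa\ge1$, no estimator is uniformly $\sqrt n$-consistent on $\mathcal N_\varepsilon$.

**Remark 3.2 (Scope).** The lower bound concerns the nonparametric model. Its perturbations preserve symmetry, so it also holds within the class of symmetric, hence centred, laws. We do not prove that $V$ is optimal when $\mathbf r(\Sigma)/n\to\infty$ and $\kappa\not\to0$. The upper bounds concern convergence in law and bounded losses, whereas [15] also treats losses of exponential growth for Gaussian data. We do not address the cost of computing $B_{w,\eta}$.

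## 4. Proof of Theorem 3.1

Put $\eta_0=\delta/(8a)$ and let $\eta\le\eta_0/6$. Call $w\ge1-\eta_0/2$ *admissible* if every eigenvalue $\lambda\ge1$ satisfies either $|\lambda/w-1|\le\eta$ or $|\lambda/w-1|\ge4\eta$. In the first case we say that $w$ *selects* $\lambda$. Define the linear form $\vartheta$ and the bilinear form $\mathcal C$ by
$$\zeta(v)=\sum_{k\le d}U(F_k^v),\qquad \vartheta(v)=v_\theta+n^{-1/2}\Big(\zeta(v)-\frac{v_\theta}2\sum_{k\le d}U(\Omega_k)\Big),\qquad \mathcal C(u,v)=\mathbb E\zeta(u)\zeta(v).$$

**Lemma 4.1.** Suppose that Assumption 3.1 holds, and let $B=B_{w,\eta}$ with $w$ admissible.

(i) If $w$ selects no eigenvalue, then $\mathbb E|B(u,v)|\le Ce^{-cd}w^{-1}|u|_\Sigma|v|_\Sigma$ for all $u,v$.

(ii) If $v$ is a unit eigenvector of a selected eigenvalue, then $B(v,v)=1+o_{\mathbb P}(1)$.

(iii) If $w$ selects exactly the eigenvalue $1$, then for $|u|_\Sigma,|v|_\Sigma=O(1)$,
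$$B(u,v)=\vartheta(u)\vartheta(v)-\frac{\mathcal C(u,v)}n+O_{\mathbb P}\Big(\frac{|u_\theta|+|v_\theta|}n\Big)+o_{\mathbb P}\Big(\frac1n\Big).\tag{4.1}$$
Moreover, $|\mathcal C(u,v)|\le C|u|_\Sigma|v|_\Sigma$.

*Proof.* Take the union of the disc $|z|<1-\eta_0$ and the squares of side $\eta/2$ centred at the eigenvalues $\lambda\ge1$. Its boundary $\Gamma$ has bounded length, encloses the spectrum, and stays at distance at least $c$ from it. By admissibility, the squares around selected eigenvalues lie in $wD_1$. The disc and the other squares lie in $wD_0$.

For $z\in\Gamma$ and an eigenvalue $\lambda<1$, we have $|z-\lambda|\ge(1-\delta/8)(1-\lambda)$. The parts of $R$, $R^\perp$ and $C_r$ belonging to eigenvalues $\lambda\ge1$ are bounded and have rank $o(n)$. By (2.1) and (2.2), they change $\kappa(\cdot)^{1/2}$ by $o(1)$. The monotonicity in (2.2) thus gives
$$\max\{\kappa(R),\kappa(R^\perp)\}\le\frac{1-\delta}{(1-\delta/8)^2}+o(1)\le\bar\kappa:=1-\frac\delta2\quad\text{on }\Gamma.\tag{4.2}$$

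In the definition of $B$, write $X_i\otimes X_i=\Sigma+E_i$ and expand. The identity
$$\sum_{j_0+\dots+j_k=j-k}\Sigma^{j_0}E_1\Sigma^{j_1}\cdots E_k\Sigma^{j_k}=\frac1{2\pi i}\oint_\Gamma z^jRE_1R\cdots E_kR\,dz$$
gives the exact Hoeffding decomposition
$$B(u,v)=\langle Q_\eta(\Sigma/w)u,v\rangle+\frac1{\sqrt n}\sum_{k=1}^d\frac{n^k}{(n)_k}\frac1{2\pi i}\oint_\Gamma Q_\eta(z/w)\,U(W_k(z))\,dz.$$
Here $n^k/(n)_k=1+O(k^2/n)$. By Lemma 2.2 and (4.2), $U(W_k(z))$ has $L^2$ norm at most $Ck\bar\kappa^{k/2}|u|_\Sigma|v|_\Sigma$. Together with (3.2), this proves (i) and (ii).

For (iii), replace $Q_\eta$ by $1_{D_1}$, at a cost $O_{\mathbb P}(e^{-cd})$. Only the square around $1$ remains, and Lemma 2.5 applies with $\rho=1$. By Lemmas 2.3 and 2.4, for fixed $i,j$,
$$U(F_i^u\otimes F_j^v)=U(F_i^u)U(F_j^v)-\mathbb E\,U(F_i^u)U(F_j^v)+o_{\mathbb P}(1).$$
By Lemma 2.2, all the series involved have geometrically small tails in $L^2$, uniformly in $n$. For $\Omega_k$, this follows by writing it as a contour integral of $-(z-1)^{-2}[\theta;R^\perp,\dots,R^\perp;\theta]$. Hence
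$$\sum_{i+j\le d}U(F_i^u\otimes F_j^v)=\zeta(u)\zeta(v)-\mathcal C(u,v)+o_{\mathbb P}(1).$$
Substitution in Lemma 2.5 gives (4.1). The bound on $\mathcal C$ also follows from Lemma 2.2. ∎

The point $w$ in Theorem 3.1 is admissible and selects exactly $1$. Since $v_\theta\ge c$, (4.1) shows that the estimator equals $\vartheta(u)+O_{\mathbb P}(1/n)$, and $\vartheta(u)=u_\theta+n^{-1/2}\zeta_n$.

By Lemmas 2.3 and 2.4, $\sum_{k\le K}U(G_k)$ is asymptotically normal with variance $V_K+o(1)$ for each fixed $K$. The tail of $\zeta_n$ is uniformly small in $L^2$ as $K\to\infty$. So is $V-V_K$, because it is the tail of the Neumann series in (3.1). This proves the theorem. ∎

## 5. Proof of Theorem 3.3

**Lemma 5.1.** With probability tending to one, $|\mu/\hat w_r-1|<4\eta$.

*Proof.* Consider the grid points $w\ge1-\eta_0/2$ with $|\mu_s/w-1|\ge4\eta$ for all $s\le r$. We have $\mathbb E|X|_\Sigma^2=\operatorname{tr}\Sigma^2\le Cn$. By Lemma 4.1(i) and Markov's inequality, the probability that any of these points is flagged is at most $Cn^2e^{-cd}\sum w^{-2}$, which tends to zero.

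For $s\le r$, the grid point $w$ nearest to $\mu_s$ is admissible and selects $\mu_s$. Let $v$ be a corresponding unit eigenvector, and condition on the main sample. As a function on $\mathbb H^2$, the bilinear form $B_{w,\eta}$ satisfies
$$\|B_{w,\eta}\|_2\ge\mu_s|B_{w,\eta}(v,v)|=\mu_s(1+o_{\mathbb P}(1)).$$
By (2.1) and Hölder's inequality, its $L^1$ norm is at least $L^{-4}$ times its $L^2$ norm. Chebyshev's inequality over the $m$ reserved pairs shows that $w$ is flagged with probability tending to one.

On these events, two flagged points near the same $\mu_s$ have ratio greater than $1-8\eta$. Also $\mu_{s+1}/\mu_s\le1-1/a<1-18\eta$. By induction, $|\mu_s/\hat w_s-1|<4\eta$ for all $s\le r$. ∎

Thus, with probability tending to one, $\hat w_r$ is one of boundedly many deterministic points. Each of them is admissible for $4\eta$ and selects exactly $1$. Hence (4.1) holds for $B=B_{\hat w_r,4\eta}$. It remains to prove that $\hat T=|\vartheta(u)|+o_{\mathbb P}(n^{-1/2})$. By passing to subsequences, it suffices to consider two cases.

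*Case 1: $\sqrt n|u_\theta|\to\infty$.* By Step 4 and (4.1), $\hat T^2=\vartheta(u)^2+O_{\mathbb P}(1/n)$. Since $\sqrt n|\vartheta(u)|\to\infty$ in probability, the claim follows on taking square roots.

*Case 2: $\sqrt n\,u_\theta=O(1)$.* We have
$$0\le\mathcal C(u,u)\le2\langle f^2,\mathsf Rf_u^2\rangle+o(1)\le2L^4a^2/\delta+o(1).$$
By (4.1), $\vartheta(u)^2$ is therefore within $o_{\mathbb P}(1/n)$ of the interval in Step 4. So it suffices to show that $n\hat S=n\vartheta(u)^2+o_{\mathbb P}(1)$.

Let $v'=X_1'/\sqrt n$ and $v''=X_1''/\sqrt n$. These vectors are independent of the main sample. Their seminorms $|\cdot|_\Sigma$ are $O_{\mathbb P}(1)$, and their $\theta$-components are $O_{\mathbb P}(n^{-1/2})$. A linear functional of bounded norm, evaluated at $v'$, is $O_{\mathbb P}(n^{-1/2})$. Hence $\mathcal C(u,v')$ and $\mathcal C(v'',v')$ are $o_{\mathbb P}(1)$. Applying (4.1) conditionally on $v',v''$ gives
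$$B(X_1',X_1'')-\vartheta(X_1')\vartheta(X_1'')=o_{\mathbb P}(1),\qquad \sqrt n\,\big(B(u,X_1')-\vartheta(u)\vartheta(X_1')\big)=o_{\mathbb P}(1).$$

Given the main sample, these errors are a bilinear and a linear form. By moment equivalence and the Paley–Zygmund inequality, their conditional $L^2$ norms are also $o_{\mathbb P}(1)$. In the same way, $\|\vartheta\|_2=O_{\mathbb P}(1)$. Moreover, $\|\vartheta\|_2\ge|\vartheta(\theta)|=1+o_{\mathbb P}(1)$.

As in Lemma 5.1, the average $\Delta=m^{-1}\sum_i|\vartheta(X_i')\vartheta(X_i'')|$ is therefore at least $c$ with probability tending to one. Consequently,
$$n\hat S=\frac{n\vartheta(u)^2\Delta+o_{\mathbb P}(1)}{\Delta+o_{\mathbb P}(1)}=n\vartheta(u)^2+o_{\mathbb P}(1).$$
The asymptotic normality of $\zeta_n$ was proved in Section 4. ∎

## 6. Proof of Theorem 3.2

For (i), it suffices by monotone approximation to treat bounded Lipschitz losses. We pass to subsequences along which all the bounded numerical sequences below converge.

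We construct a one-parameter family of priors whose mixtures converge to a Gaussian shift experiment. The parameters are chosen in this order: a large truncation level $M$, a small coupling $\gamma$, and a large range $\tau$. Then $n\to\infty$. Constants $C$ may depend on $K$ and $M$, but not on $\gamma$ or $\tau$. Constants $C'$ may depend on all of them.

### 6.1. The priors

Write $G_2,\dots,G_K$ as sums of paths, absorbing the coefficients into the end vectors. Let $\mathcal X$ be the set of $x$ with $\|x\|^2\le Mn$ at which the end forms of all these paths are at most $M$ in absolute value. Since $\mathbf r(\Sigma)=O(n)$, we have $P(\mathcal X)\to1$ as $M\to\infty$, uniformly in $n$.

Put $\psi(\xi,y)=e^{\|y\|^2/(2n)}\sin(\langle\xi,y\rangle/\sqrt n)$. For one of the paths $[v;A_1,\dots,A_{k-1};v']$, take independent standard Gaussian vectors $\xi_1,\dots,\xi_{k-1}$ and define
$$\Psi^{\alpha,\beta}(x)=1_{\mathcal X}(x)\Big[\frac{\alpha\langle v,x\rangle}{n^{1/4}}\psi(\xi_1,x)+\gamma\sum_{l=1}^{k-2}\psi(\xi_l,A_lx)\,\psi(\xi_{l+1},x)+\frac{\beta\langle v',x\rangle}{n^{1/4}}\psi(\xi_{k-1},A_{k-1}x)\Big].$$
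In infinite dimension, we first project the second argument of $\psi$ onto finitely many eigenvectors of $\Sigma$. We take so many that each edge changes by $o(1)$ in $L^q$.

For $|t|\le\tau$, let $\Psi$ be the sum over all the paths of two copies of this function, with
$$(\alpha,\beta)=\sqrt{\frac{\tau+t}{2\gamma^{k-2}}}\,(1,1)\quad\text{and}\quad(\alpha,\beta)=\sqrt{\frac{\tau-t}{2\gamma^{k-2}}}\,(1,-1).$$
All copies use independent Gaussian vectors, collectively denoted by $\xi$. If $K=1$, then $\Psi=0$.

Let $e=\Pi(G_11_{\{|G_1|\le M\}})$. For large $M$, $\|e\|_2\ge\sigma_0/2$. Let $\Pi'$ be the orthogonal projection onto $\{1,e\}^\perp$, acting in each variable. It is bounded on every $L^p$. Define
$$\phi=\Pi'\Psi+tn^{-1/2}e,\qquad dP_\phi=(1+\phi)\,dP.$$
For large $n$ we have $\|\phi\|_\infty\le C\gamma$, so $P_\phi\in\mathcal N_\varepsilon$ when $\gamma$ is small. If $P$ is symmetric, then $\phi$ is even.

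Below, $[\exp_\otimes(\cdot)]_m$ denotes the part of order $m$ of the tensor exponential.

**Lemma 6.1.** There are kernels $Y_j,S_j$ of order $j$, not depending on $t$, such that for each fixed $m$, up to symmetrization,
$$\frac{n^{m/2}}{m!}\,\mathbb E_\xi\phi^{\otimes m}=H_{t,m}+o(1)\ \text{ in }L^2,\qquad H_{t,m}:=\Big[\exp_\otimes\sum_j(Y_j+tS_j)\Big]_m.$$
Here $Y_1=0$ and $S_1=e$. For $j\ge2$:

- $Y_j$ is $\Pi'$ applied to a combination of weighted paths and cycles whose absolute coefficients sum to at most $C'(2\gamma)^j$.
- $S_j=\Pi'(1_{\{j\le K\}}1_{\mathcal X}^{\otimes j}G_j+S_j')$, where $S_j'$ is a combination of weighted paths whose absolute coefficients sum to at most $C2^j\gamma^{\max(j-K,1)}$. It does not depend on $\tau$.

*Proof.* For vectors $y_i$, a single Gaussian vector $\xi_l$, and $\rho_{ij}=\langle y_i,y_j\rangle/n$, we have
$$\mathbb E\prod_i\psi(\xi_l,y_i)=\exp\Big(\sum_{i<j}\rho_{ij}\partial_i\partial_j\Big)\prod_i\sin z_i\,\Big|_{z=0}.$$
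Expand $\mathbb E_\xi\prod_{i\le m}\Psi(x_i)$ by choosing one monomial at each $x_i$ and applying this formula to each $\xi_l$. The result is a sum over loopless multigraphs in which every sine has odd degree. The covariances $\rho$ are bounded on $\mathcal X$, so the sum converges absolutely and uniformly.

We claim that, after multiplication by $n^{m/2}$, only the terms in which every sine has degree one survive. Consider a connected component with $\nu$ vertices, $\nu_1$ of which carry an end monomial. Its normalized value is at most $C'n^{\nu/2-\nu_1/4}\prod|\rho|$. If some sine has degree greater than one, the component has $\nu_2>\nu-\nu_1/2$ edges.

Choose a connected spanning subgraph with $\min(\nu,\nu_2)$ edges. It has at most one cycle, so its vertices can be removed one at a time, each with degree at most two. For fixed $y\in\mathcal X$, every function $\sqrt n\rho(\cdot,y)$ has bounded $L^q$ norm. So the product over the subgraph has $L^{q/2}$ norm $O(n^{-\min(\nu,\nu_2)/2})$.

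If $\nu_1>0$, a negative power of $n$ remains. If $\nu_1=0$, there is a further factor $\rho$, which is bounded and tends to zero in probability. In both cases the component is $o(1)$ in $L^2$. There are finitely many choices of the subgraph and the further edge, and the sum over the remaining edges is uniformly bounded. This proves the claim.

The surviving graphs are disjoint unions of paths and cycles. Grouping them by components gives the tensor exponential. Cycles do not involve $\alpha$ or $\beta$. Paths that start and finish at the same end monomial carry $\alpha^2$ or $\beta^2$, whose sum over the two copies does not depend on $t$. These cycles and paths form the $Y_j$.

Paths joining the two different end monomials carry $\alpha\beta$, whose sum over the two copies is $t\gamma^{2-k}$. The shortest is the original path, restricted to $\mathcal X$, and it has coefficient $t$. For $j>k$, there are at most $2^j$ such paths of order $j$, each with coefficient $t\gamma^{j-k}$. These form the $S_j$. Finally, apply $\Pi'$ and add the deterministic term $tn^{-1/2}e$. ∎

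**Lemma 6.2.** Let $\phi'$ be an independent copy of $\phi$, and put $O=n\int\phi\phi'\,dP$. For each constant $\lambda$, if $\gamma$ is small enough (independently of $\tau$), then $\mathbb Ee^{\lambda|O|}\le C'$.

*Proof.* We have $O=n\int\Pi'\Psi\,\Pi'\Psi'\,dP+t^2\|e\|_2^2$, and $\mathbb EO=t^2\|e\|_2^2$. Along any unit direction in $\xi$,
$$|\partial\Psi(x)|\le C\gamma\,l(x)/\sqrt n,\qquad|\partial^2\Psi(x)|\le C\gamma\,l(x)^2/n,$$
where $l$ is a sum of absolute values of linear forms and $\|l\|_2\le C$. Also $\|\Pi'\Psi\|_\infty\le C\gamma$. Hence the Hessian of $O$, as a function of $(\xi,\xi')$, has norm at most $C\gamma^2$.

The expansion of $\mathbb E\langle\nabla\Psi(x),\nabla\Psi(y)\rangle$ is that of $\mathbb E\Psi(x)\Psi(y)$, with each term multiplied by its number of edges. By the preceding proof, both kernels have $L^2$ norm at most $C'/n$. The Cauchy–Schwarz inequality gives $\mathbb E\|\nabla O\|^2\le C'$.

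The Maurey–Pisier inequality [20] states that
$$\mathbb Ee^{\pm\lambda(O-\mathbb EO)}\le\mathbb Ee^{\pi^2\lambda^2\|\nabla O\|^2/8}.$$
The function $\|\nabla O\|$ is $C\gamma^2$-Lipschitz and has bounded mean. By Gaussian concentration, the right side is bounded when $\gamma$ is small. ∎

### 6.2. The likelihood ratios

Formula (2.5) remains valid with $\Pi'$ inserted. Indeed, its proof shows that $\Pi'F=F+o(1)$ for paths of order at least two, and the projections can be moved as before. The formula also holds for $F=e$, because $e$ has zero contraction with every kernel in the range of $\Pi'$. This is the reason for projecting out $e$. Thus, for $F=S_k$ with $k\ge1$, and for $F=G_k$ with $k\ge2$,
$$I(F)I(H_{t,m})=I(F\otimes H_{t,m})+\mathbb E[I(F)I(Y_k+tS_k)]\,I(H_{t,m-k})+o(1)\quad\text{in }L^2,\tag{6.1}$$
where $H_{t,0}=1$ and $H_{t,m}=0$ for $m<0$. Define
$$J_k=\lim\mathbb EI(S_k)^2,\quad c_k=\lim\mathbb EI(S_k)I(Y_k),\quad b_k=\lim\mathbb EI(G_k)I(S_k),\quad b_k^0=\lim\mathbb EI(G_k)I(Y_k).$$
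By Lemma 2.1, at most two permutations contribute to the limiting covariance of a path with a path or cycle of order $k$. That covariance is therefore at most $C^k$. By Lemma 6.1, these four sequences decay geometrically for small $\gamma$. Call their sums $J,c_*,b,b^0$.

The numbers $J$ and $b$ do not depend on $\tau$. Since $G_1,\dots,G_K$ are bounded in $L^{q/2}$, truncation changes them arbitrarily little in $L^2$ when $M$ is large. Hence
$$|J-\lim V_K|+|b-\lim V_K|\ \text{ is arbitrarily small for large $M$ and then small $\gamma$.}\tag{6.2}$$

The likelihood ratio of the mixture $\mathbb E_\xi P_\phi^n$ with respect to $P^n$ is
$$\Lambda_t=\mathbb E_\xi\prod_{i\le n}(1+\phi(X_i))=\sum_{m\ge0}\Lambda_{t,m},\qquad\Lambda_{t,m}=U\Big(\frac{n^{m/2}}{m!}\mathbb E_\xi\phi^{\otimes m}\Big).$$
Take $\lambda\ge4$ in Lemma 6.2. Then, under $P^n$,
$$\mathbb E\Lambda_{t,m}^2\le\mathbb E|O|^m/m!\le C'\lambda^{-m}.\tag{6.3}$$

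Consider the formal series $\mathbb L_t(z)=\sum_mz^mI(H_{t,m})$. By (6.1), up to $o(1)$ in each coefficient,
$$\partial_t\mathbb L_t(z)=\mathbb L_t(z)\sum_k\big(z^kI(S_k)-z^{2k}(c_k+tJ_k)\big).$$
Each coefficient is a polynomial in $t$. Integrating, we obtain in the same sense
$$\mathbb L_t(z)=\mathbb L_0(z)\exp\sum_k\Big(tz^kI(S_k)-z^{2k}\big(tc_k+\tfrac12t^2J_k\big)\Big).\tag{6.4}$$
By Lemmas 2.3 and 6.1, the coefficient identities in (6.4) hold up to $o_{\mathbb P}(1)$ with $\Lambda_{t,m}$ and $U(S_k)$ in place of $I(H_{t,m})$ and $I(S_k)$.

Pass to a joint limit in law of these variables for all $m$, $k$ and rational $t$. The identities hold exactly for the limits. By (6.3) and the decay of $J_k$ and $c_k$, all the series converge absolutely at $z=1$. Therefore the $\Lambda_t$ converge jointly in law to
$$\Lambda_t^\infty=\Lambda_0^\infty\exp\big(t(S-c_*)-t^2J/2\big)$$
for some random variable $S$.

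The bound (6.3) gives uniform integrability, so $\mathbb E\Lambda_t^\infty=1$ for rational $|t|\le\tau$. This identifies the moment generating function of $S-c_*$ under the measure with density $\Lambda_0^\infty$: its law is $N(0,J)$. The limit experiment thus consists of one observation from $N(t,1/J)$.

### 6.3. The functional

For a kernel $F$ of order $k$, put $T(F)=n^{k/2}\int F\phi^{\otimes k}dP^k$. By the Cauchy–Schwarz inequality, Lemma 6.2 and $(2k)!\le4^k(k!)^2$,
$$\mathbb E_\xi|T(F)|^2\le\|F^{\rm sym}\|_2^2\,(\mathbb EO^{2k})^{1/2}\le C'(2/\lambda)^kN(F).\tag{6.5}$$

The second moment operator of $P_\phi$ differs from $\Sigma$ by at most $C\gamma$ in norm. Let $\Gamma$ be the circle of radius $1/(2a)$ around $1$. The Neumann series for the spectral projection gives, for unit vectors $u,v$,
$$\langle\theta(P_\phi),u\rangle\langle\theta(P_\phi),v\rangle=u_\theta v_\theta+\frac1{\sqrt n}\sum_{k\le d}\frac1{2\pi i}\oint_\Gamma T(W_k(z))\,dz+O(2^{-d}).$$
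On $\Gamma$, $\kappa(R^\perp)$ is at most a constant $\bar\kappa\ge1$. Take $\lambda=4\bar\kappa$. Applying Lemma 2.5 to the pairs $(u,\theta)$ and $(\theta,\theta)$ yields
$$\sqrt n\big(\langle\theta(P_\phi),u\rangle-u_\theta\big)=\sum_{k\le d}T(G_k)+o_{\mathbb P}(1).$$
By (6.5) and Lemma 2.2, this series has uniformly geometric tails in $L^2$.

For fixed $k\ge2$, (6.1) and the orthogonality of the chaoses give
$$\begin{aligned}\mathbb E_\xi T(G_k)&=\mathbb E\,I(G_k)I(H_{t,k})+o(1)\to b_k^0+tb_k,\\ \mathbb E_\xi T(G_k)^2&=\mathbb E\,I(G_k)^2I(H_{t,2k})+o(1)\to(b_k^0+tb_k)^2.\end{aligned}$$
Hence $T(G_k)\to b_k^0+tb_k$ in probability.

For $k=1$, the mean tends to $tb_1$. The variance is the integral of $(\Pi'G_1)^{\otimes2}$ against $n\mathbb E_\xi\Psi^{\otimes2}$. The paths in the latter kernel contribute $o(1)$, by Lemma 2.1. Its cycles have total $L^2$ norm at most $C\gamma^2$. We conclude that
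$$\sqrt n\big(\langle\theta(P_\phi),u\rangle-u_\theta\big)=b^0+tb+\chi_n+o_{\mathbb P}(1),\qquad\limsup_n\mathbb E\chi_n^2\le C\gamma^2.\tag{6.6}$$

### 6.4. Conclusion

Write $V_K$ also for its limit. Let $(p_t)$ be a probability distribution on finitely many rational points of $[-\tau,\tau]$. By (6.6),
$$\mathcal R_n(\varepsilon,V_K)\ge\mathbb E\inf_{y\in\mathbb R}\sum_tp_t\Lambda_t\,\ell\Big(\frac{y-tb}{\sqrt{V_K}}\Big)-C\gamma-o(1).$$
The infimum is a Lipschitz function of $(\Lambda_t)$. So its expectation converges to the Bayes risk for estimating $tb/\sqrt{V_K}$ from one observation of $N(t,1/J)$.

The supremum of these Bayes risks over $(p_t)$ and $\tau$ is the minimax risk in the Gaussian shift model, which is $\mathbb E\ell(bZ/\sqrt{JV_K})$ [23, Chapter 8]. Letting $\gamma\to0$ and then $M\to\infty$, and using (6.2), proves (i).

Under the assumptions of (ii), $V-V_K$ tends to zero as $K\to\infty$, uniformly in $n$. If $\mathbf r(\Sigma^2)=o(n)$, then already $V-V_1\to0$. So the lower bound in (ii) follows from (i).

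For the upper bound, let $P'\in\mathcal N_\varepsilon$. Its second moment operator lies between $(1-\varepsilon)\Sigma$ and $(1+\varepsilon)\Sigma$. The eigenvalue, eigenvector and reduced resolvent therefore change by $O(\varepsilon)$. The edge kernels change by $O(\varepsilon)$ in $L^4$, since
$$\|\Sigma^{1/2}A\Sigma^{1/2}\|_{HS}\le\|A\|\,\|\Sigma\|_{HS}$$
for every bounded operator $A$. By (3.1), $\kappa$ and $V$ change by $O(\varepsilon)$ as well.

For small $\varepsilon$, every sequence $P'\in\mathcal N_\varepsilon$ thus satisfies our assumptions with constants $2L$, $2a$ and $\delta/2$, and with the same number of eigenvalues above the target. Theorem 3.1, with $w=\mu$ and $v=\theta$, gives an estimator whose maximal risk is at most $\mathbb E\ell((1+C\varepsilon)Z)+o(1)$. Letting $\varepsilon\to0$ completes the proof. ∎

## References

[1] J. Agterberg. Statistical inference for linear functions of eigenvectors with small eigengaps. arXiv:2308.02480.

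[2] T. W. Anderson. Asymptotic theory for principal component analysis. *Ann. Math. Statist.* 34 (1963).

[3] J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33 (2005).

[4] D. Banerjee and Z. Ma. Optimal signal detection in some spiked random matrix models: likelihood ratio tests and linear spectral statistics. *Ann. Statist.* 50 (2022).

[5] Z. Bao, X. Ding, J. Wang and K. Wang. Statistical inference for principal components of spiked covariance matrices. *Ann. Statist.* 50 (2022).

[6] W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

[7] J. Ding, S. B. Hopkins and D. Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. *NeurIPS* (2020).

[8] E. B. Dynkin and A. Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. *Ann. Statist.* 11 (1983).

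[9] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20 (1992).

[10] S. Janson. Random regular graphs: asymptotic distributions and contiguity. *Combin. Probab. Comput.* 4 (1995).

[11] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.

[12] V. Koltchinskii. Asymptotically efficient estimation of smooth functionals of covariance operators. *J. Eur. Math. Soc.* 23 (2021).

[13] V. Koltchinskii. Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.

[14] V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

[15] V. Koltchinskii, M. Löffler and R. Nickl. Efficient estimation of linear functionals of principal components. *Ann. Statist.* 48 (2020), 464–490.

[16] V. Koltchinskii and K. Lounici. Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

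[17] W. Kong and G. Valiant. Spectrum estimation from samples. *Ann. Statist.* 45 (2017).

[18] G. Li, C. Cai, H. V. Poor and Y. Chen. Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps. arXiv:2104.03298.

[19] D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17 (2007).

[20] G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, Springer, 1986.

[21] T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.

[22] J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2 (2008).

[23] A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.

[24] Y. Yin and W. Zhou. Inference for spiked eigenstructure under generalized covariance and correlation models. arXiv:2408.13848.

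[25] F. Zhou, P. Li and C.-H. Zhang. High-order statistical functional expansion and its application to some nonsmooth problems. Preprint, 2021.
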